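\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{A short proof of discreteness in stable Hamiltonian topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\maketitle

We give a short proof of the theorem of Cieliebak and Volkov that
cohomologous stable Hamiltonian structures on a closed 3-manifold are
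homotopic as soon as they are close enough. It uses neither normal
forms nor a structure theorem, and it weakens the hypothesis from
$C^2$-closeness to uniform closeness of $\om$, $\lambda$ and
$d\lambda$. We also give a direct proof of their theorem that Morse
structures are not dense in any homotopy class.

\tableofcontents

\section{Introduction}\label{sec:intro}

The stability condition for hypersurfaces in symplectic manifolds goes
back to Hofer and Zehnder~\cite{HZ}. The study of the resulting
structures up to homotopy was begun by Cieliebak and Volkov~\cite{CV}.
Throughout, $M$ is a closed oriented 3-manifold with a fixed Riemannian
metric, all forms are smooth, and $\|\cdot\|_k$ is the $C^k$-norm.

\begin{definition}
A {\em stable Hamiltonian structure (SHS)} on $M$ consists of a closed
2-form $\om$ and a 1-form $\lambda$ with $\lambda\wedge\om>0$ and
$\ker\om\subset\ker d\lambda$. The last condition says that
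$$
   d\lambda=f\om
$$
for a function $f=:d\lambda/\om$. The {\em Reeb vector field} is the
section of $\ker\om$ on which $\lambda$ equals $1$. A {\em stable
homotopy} is a smooth path of SHS $(\om_t,\lambda_t)$ along which
$[\om_t]\in H^2(M;\R)$ does not change.
\end{definition}

{\bf Discreteness. }
The main theorem of~\cite{CV} (Theorems 1.2 and 5.3 there) states that
a SHS is stably homotopic to each cohomologous SHS which is
sufficiently $C^2$-close to it, and that the path $\om_t$ can be taken
$C^1$-small. We prove this with the $C^2$-norm replaced by the weaker
norm
$$
   \|(\om,\lambda)\|:=\|\om\|_0+\|\lambda\|_0+\|d\lambda\|_0 .
$$

\begin{theorem}[cf.~Theorem~\ref{thm:discrete}]\label{thm:A}
Let $(\bar\om,\bar\lambda)$ be a SHS on $M$. Each SHS $(\om,\lambda)$
with $[\om]=[\bar\om]$ which is sufficiently $\|\cdot\|$-close to
$(\bar\om,\bar\lambda)$ is joined to it by a $\|\cdot\|$-small stable
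homotopy. If $\om-\bar\om$ is $C^k$-small, then so is the path $\om_t$.
\end{theorem}

The proof in~\cite{CV} is the only earlier one that we know. It cuts
$M$ into regions where $f$ is constant and regions fibred by invariant
tori, by means of a structure theorem on which later work also relies
(see e.g.~\cite{CR,CEP}). It then needs Arnold--Liouville coordinates,
their persistence under perturbation, and an extension theory for
$T^2$-invariant stabilizing forms
\cite[Sections 3.1--3.4, 3.6 and 5.1]{CV}.

These tools serve to deform $\om$ in places where $f$ is not locally
constant. Our proof never deforms $\om$ in such a place. We replace
the functions $\bar f$ and $f$ of the two SHS by smoothed step functions
$\bar g$ and $g$ {\em whose steps lie in disjoint parts of $M$}. Then we
move from $\bar\om$ to $\om$ in two stages, first away from the steps of
$\bar g$ and then away from the steps of $g$. The step functions come
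from two short lemmas of linear algebra.

\medskip
{\bf Morse approximations. }
A SHS is {\em Morse} if no closed Reeb orbit has $1$ as an eigenvalue of
its linearized return map. One of the two lemmas also leads quickly to
another principal result of~\cite{CV} (Theorem 1.9 there). It is not
used for Theorem~\ref{thm:A}.

\begin{theorem}[cf.~Theorem~\ref{thm:Morse}]\label{thm:B}
Each stable homotopy class on $M$ has a representative with a
$C^2$-neighbourhood containing no Morse SHS.
\end{theorem}

{\bf Relation to earlier work. }
Two ideas in the proof of Theorem~\ref{thm:A} are due to Cieliebak and
Volkov. One is to replace $f$ by $\sigma\circ f$, restoring exactness by
a finite dimensional correction. Our Lemma~\ref{lem:avoid} is an easy
case of their thickening result \cite[Section 3.6]{CV}, proved again
here and made uniform by compactness. The other is that small exact
perturbations of $\om$ can be stabilized where $f$ is constant
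\cite[Section 5.2]{CV}. The use of Carath\'eodory's theorem in
Lemma~\ref{lem:few} is borrowed from the theory of quadrature
formulas~\cite{Tc}. As far as we know, its application to SHS and the
homotopy in two stages are new.

For Theorem~\ref{thm:B} we keep the plan of~\cite{CV}, which is to
create invariant tori of varying slope that survive perturbation, and
only shorten its execution. The last step, that a closed orbit in a
regular level of a first integral is degenerate, is used in the same
way by Cardona and Gironella~\cite{CG}.

\section{Step functions}\label{sec:steps}

\subsection{Primitives and profiles}

We need one standard fact from analysis. On a closed Riemannian
manifold, the Green operator $G$ of the Hodge Laplacian is bounded from
$W^{k,p}$ to $W^{k+2,p}$ for $k\geq0$ and $1<p<\infty$ (see
e.g.~\cite{Mo,Sch}). Since $W^{k+1,4}\subset C^k$ in dimension three,
the linear operator $P:=d^*G$ satisfies
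\begin{equation}\label{eq:P}
   dP\beta=\beta,\qquad \|P\beta\|_k\leq c_k\|\beta\|_k\qquad(k\geq0)
\end{equation}
for all exact 2-forms $\beta$ on $M$.

Let $(\om,\lambda)$ be a SHS, and let $J$ be a compact interval of
positive length containing the image of $f=d\lambda/\om$.
Differentiating $d\lambda=f\om$ gives
\begin{equation}\label{eq:integral}
   df\wedge\om=0 .
\end{equation}
So $\sigma(f)\om$ is closed for each $\sigma\in C^\infty(J)$, and we
have a linear map
$$
   H:C^\infty(J)\to H^2(M;\R),\qquad H(\sigma):=[\sigma(f)\om],
$$
with $H(\id)=[d\lambda]=0$. Integration over a basis of 2-cycles shows
that $H$ is continuous for the supremum norm.

\begin{definition}
An {\em $\eps$-profile} for $(\om,\lambda)$ is a function
$\sigma\in C^\infty(J)$ such that $\sigma(f)\om$ is exact and
$|\sigma(x)-x|\leq\eps$ for all $x\in J$.
\end{definition}

For a tuple $S\in J^K$ we write $N_r(S)$ for the set of real numbers at
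distance at most $r$ from some entry of $S$.

\subsection{Concentrating and avoiding steps}

The first lemma concentrates the derivative of a profile near $K$
points. We cannot choose the points, but their number depends neither
on the SHS nor on the width of the steps.

\begin{lemma}\label{lem:few}
Given $J$ and $\eps>0$, there is an integer $K$ with the following
property. For each SHS with $f(M)\subset J$ and each $r>0$, there are
an $\eps$-profile $\tau$ and a tuple $S\in J^K$ such that $\tau'=0$
outside $N_r(S)$.
\end{lemma}

\begin{proof}
Subdivide $J=[x_0,x_m]$ by points $x_0<\dots<x_m$ with gaps at most
$\eps$, and put $K:=m+\dim H^2(M;\R)$. Consider the linear map
$$
   L:C^\infty(J)\to H^2(M;\R)\oplus\R^m,\qquad
   L(\sigma):=\bigl(H(\sigma),\sigma(x_1),\dots,\sigma(x_m)\bigr).
$$
Take a finite smooth partition of unity $\{\psi_i\}$ on $J$ whose
supports have diameter at most $r$. With
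$\tau_i(x):=\int_{x_0}^x\psi_i$ we have $\id=x_0+\sum\tau_i$. By
Carath\'eodory's theorem for cones,
$$
   \sum L(\tau_i)=\sum a_iL(\tau_i)
$$
with coefficients $a_i\geq0$ of which at most $K$ are nonzero. (As long
as more than $K$ vectors occur, they are linearly dependent, and
subtracting a suitable multiple of a relation removes one of them while
keeping all coefficients nonnegative.)

Put $\tau:=x_0+\sum a_i\tau_i$. Then $L(\tau)=L(\id)$, so $H(\tau)=0$
and $\tau$ fixes every $x_j$. Since $\tau$ is nondecreasing, it maps each
$[x_{j-1},x_j]$ to itself. Hence it is an $\eps$-profile. Finally, let
$S\in J^K$ contain a point of $\supp\psi_i$ for each $i$ with
$a_i\neq0$.
\end{proof}

The second lemma says that, for one fixed SHS, the derivative of a
profile can be kept at a definite distance from any $K$ points.

\begin{lemma}\label{lem:avoid}
Fix a SHS with $f(M)\subset J$, a number $\eps>0$ and an integer
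$K\geq1$. Then there is an $r>0$ such that for each $S\in J^K$ some
$\eps$-profile $\sigma$ satisfies $\sigma'=0$ on $J\cap N_{4r}(S)$.
\end{lemma}

\begin{proof}
First fix $S$. Let $D\subset C^\infty(J)$ be the linear space of
functions whose derivative vanishes near the entries of $S$.
Integrating cutoff functions, we find $\sigma_n\in D$ converging
uniformly to $\id$. Let $Q:H(D)\to D$ be a linear right inverse of
$H|_D$. It is continuous because $H(D)$ has finite dimension. Since
$H(\sigma_n)\to H(\id)=0$, the functions
$$
   \sigma_n-QH(\sigma_n)\in D\cap\ker H
$$
also converge uniformly to $\id$. So $D$ contains an $\eps$-profile.

Now let $U_r$ be the set of $S\in J^K$ for which some $\eps$-profile
$\sigma$ has $\supp\sigma'$ disjoint from $N_{4r}(S)$. These sets are
open, they grow as $r$ decreases, and we have just shown that they cover
$J^K$. By compactness, one of them equals $J^K$.
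\end{proof}

\section{Discreteness of homotopy classes}\label{sec:discrete}

\begin{theorem}\label{thm:discrete}
Let $(\bar\om,\bar\lambda)$ be a SHS on $M$ and let $\UU$ be a
$\|\cdot\|$-neighbourhood of it. Then there are constants $\delta>0$ and
$C_0,C_1,\dots$ with the following property. For each SHS
$(\om,\lambda)$ with
$$
   [\om]=[\bar\om],\qquad
   \|(\om,\lambda)-(\bar\om,\bar\lambda)\|<\delta,
$$
there is a stable homotopy $(\om_t,\lambda_t)_{t\in[0,1]}$ in $\UU$ from
$(\bar\om,\bar\lambda)$ to $(\om,\lambda)$ such that
\begin{equation}\label{eq:small}
   \|\om_t-\bar\om\|_k+\|\dot\om_t\|_k\leq C_k\|\om-\bar\om\|_k
   \qquad\text{for all $t$ and all $k\geq0$.}
\end{equation}
\end{theorem}

The $C^2$-norm dominates $\|\cdot\|$, so this contains
\cite[Theorem 5.3]{CV}. The $C^1$-smallness of $\om_t$ asserted there
is the case $k=1$ of~\eqref{eq:small}.

\begin{proof}
Put $\bar f:=d\bar\lambda/\bar\om$ and
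$J:=[\min\bar f-1,\max\bar f+1]$. Let $\eps\in(0,1]$; its size will be
specified at the end, in terms of $(\bar\om,\bar\lambda)$ and $\UU$ only.
Take $K$ from Lemma~\ref{lem:few}. Then take $r\leq\eps$ from
Lemma~\ref{lem:avoid}, applied to $(\bar\om,\bar\lambda)$. None of these
choices involves $(\om,\lambda)$.

For small $\delta$ we have $\bar\lambda\wedge\om>0$, and the function
$f=d\lambda/\om=(\bar\lambda\wedge d\lambda)/(\bar\lambda\wedge\om)$
satisfies
$$
   \|f-\bar f\|_0\leq r .
$$
In particular $f(M)\subset J$.

\medskip
{\bf Step 1: Separating the steps. }
Lemma~\ref{lem:few} gives an $\eps$-profile $\tau$ for $(\om,\lambda)$
and $S\in J^K$ with $\tau'=0$ outside $N_r(S)$. For this $S$,
Lemma~\ref{lem:avoid} gives an $\eps$-profile $\sigma$ for
$(\bar\om,\bar\lambda)$ with $\sigma'=0$ on $J\cap N_{4r}(S)$. Put
$$
   \bar g:=\sigma(\bar f),\qquad g:=\tau(f),
$$
so that $\bar g\bar\om$ and $g\om$ are exact.

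Let $\chi$ be the convolution of the indicator function of $N_{3r}(S)$
with a fixed mollifier supported in $[-r,r]$. It equals $1$ on
$N_{2r}(S)$ and $0$ outside $N_{4r}(S)$. Put $\rho:=\chi(\bar f)$. Each
norm $\|\rho\|_k$ has a bound independent of $S$, and hence of
$(\om,\lambda)$.

At a point where $\rho\neq0$ we have $\bar f\in N_{4r}(S)$, so
$d\bar g=0$. At a point where $dg\neq0$ we have $f\in N_r(S)$, so
$\bar f\in N_{2r}(S)$ and $\rho=1$. Thus
\begin{equation}\label{eq:sep}
   \rho\,d\bar g=0,\qquad (1-\rho)\,dg=0 .
\end{equation}

{\bf Step 2: An intermediate 2-form. }
Put $\alpha:=P(\om-\bar\om)$ and
$$
   \hat\om:=\bar\om+d(\rho\alpha)=\om-d\bigl((1-\rho)\alpha\bigr).
$$
By~\eqref{eq:sep}, both
$$
   \bar g\hat\om=\bar g\bar\om+d(\bar g\rho\alpha)
   \qquad\text{and}\qquad
   g\hat\om=g\om-d\bigl(g(1-\rho)\alpha\bigr)
$$
are exact. Moreover
$\hat\om-\bar\om=d\rho\wedge\alpha+\rho\,(\om-\bar\om)$, so
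\eqref{eq:P} and the bounds on $\rho$ give
\begin{equation}\label{eq:hat}
   \|\hat\om-\bar\om\|_k\leq B_k\|\om-\bar\om\|_k
\end{equation}
with $B_k$ independent of $(\om,\lambda)$ and $\delta$. Decrease
$\delta$ so that $\delta\leq\eps$ and $B_0\delta\leq\eps$.

\medskip
{\bf Step 3: The homotopy. }
Let $(\om_t,f_t)_{t\in[0,1]}$ run along the five straight segments
$$
   (\bar\om,\bar f)\to(\bar\om,\bar g)\to(\hat\om,\bar g)\to
   (\hat\om,g)\to(\om,g)\to(\om,f),
$$
with a fixed smooth parametrization that pauses at the vertices. The
forms $\om_t$ are closed and cohomologous, and \eqref{eq:small} follows
from~\eqref{eq:hat}. The product $f_t\om_t$ is exact at all six
vertices. Only one factor varies along each segment, so $f_t\om_t$ is
exact for all $t$. We may therefore define the smooth path
$$
   \lambda_t:=\ell_t+P(f_t\om_t-d\ell_t),\qquad\text{where}\quad
   \ell_t:=(1-t)\bar\lambda+t\lambda .
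$$
It satisfies $\lambda_0=\bar\lambda$, $\lambda_1=\lambda$ and
$d\lambda_t=f_t\om_t$.

It remains to check that $\lambda_t\wedge\om_t>0$ and that the path
stays in $\UU$. By convexity of norms,
$$
   \|\om_t-\bar\om\|_0\leq\eps,\qquad
   \|f_t-\bar f\|_0\leq2\eps,\qquad
   \|\ell_t-\bar\lambda\|_0+\|d\ell_t-d\bar\lambda\|_0\leq\eps .
$$
So $f_t\om_t$ and $d\ell_t$ both differ from
$\bar f\bar\om=d\bar\lambda$ by $O(\eps)$. With~\eqref{eq:P} for $k=0$
we obtain
$$
   \|(\om_t,\lambda_t)-(\bar\om,\bar\lambda)\|\leq A\eps,
$$
where $A$ depends only on $(\bar\om,\bar\lambda)$ and the metric. Since
$\bar\lambda\wedge\bar\om>0$, both conditions hold if $\eps$ was chosen
small enough.
\end{proof}

\begin{remark}
The two lemmas play different roles. The number $r$ in
Lemma~\ref{lem:avoid} depends on the SHS, and the proof gives no control
over it when the SHS varies. So we apply that lemma only to
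$(\bar\om,\bar\lambda)$, and treat the variable structure by
Lemma~\ref{lem:few}, whose constant is the same for all SHS.
\end{remark}

As in~\cite{CV}, we deduce

\begin{corollary}
The SHS representing a given class in $H^2(M;\R)$ fall into at most
countably many stable homotopy classes.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:discrete}, the homotopy classes are disjoint open
subsets of a separable metric space.
\end{proof}

\section{Structures without Morse approximations}\label{sec:Morse}

\begin{theorem}\label{thm:Morse}
Each SHS on $M$ is stably homotopic to a SHS $(\bar\om,\bar\lambda)$
such that every SHS sufficiently $C^2$-close to $(\bar\om,\bar\lambda)$
has a torus filled by degenerate closed Reeb orbits.
\end{theorem}

\begin{proof}
{\bf Step 1: A transverse knot near which $f$ is constant. }
Let $(\om,\lambda)$ be a SHS and let $a$ be a value of $f$.
By~\eqref{eq:integral}, the compact set $X:=f^{-1}(a)$ is a union of
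leaves of $\ker\om$. Lemma~\ref{lem:avoid} gives an $\eps$-profile
$\sigma$ which equals a constant $c$ near $a$. For small $\eps$, the
forms $\lambda+tP(\sigma(f)\om-d\lambda)$, $t\in[0,1]$, define a stable
homotopy with fixed $\om$. So we may assume that $d\lambda=c\,\om$ on an
open set $V\supset X$. The case $c=0$ is allowed.

An orbit in $X$ accumulates at some point of $X$. Take a flow box
$D^2\times[-1,1]\subset V$ centred there, so thin that $\lambda$ is
positive on all straight segments from its bottom to its top. Follow the
orbit from an exit through the top to a later entry through the bottom,
and close it up by such a segment. After smoothing and a small
perturbation, we get an embedded loop $\gamma\subset V$ with
$\lambda(\dot\gamma)>0$.

\medskip
{\bf Step 2: Creating a twist. }
The plane field $\ker\lambda$ is oriented by $\om$, hence trivial over
$\gamma$. So a tube around $\gamma$ in $V$ has coordinates
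$(\phi,x,y)$, with $\phi\in\R/T\Z$, such that at the points of
$\gamma=\{x=y=0\}$ we have
$$
   \lambda=d\phi,\qquad d\phi\wedge\om=\vol:=d\phi\wedge dx\wedge dy .
$$
Let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane and
$u:=r^2/2$. The smooth closed form
$$
   \om_\tw:=du\wedge(d\theta+u\,d\phi)=dx\wedge dy+u\,du\wedge d\phi
$$
satisfies $d\phi\wedge\om_\tw=\vol$. The homotopy formula for the radial
retraction onto $\gamma$ gives $\om_\tw-\om=d\alpha$ with
$|\alpha|=O(r)$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$
and to $0$ on $[0,\infty)$. For small $\kappa>0$ put
$\rho:=\chi(\kappa\log(r/\kappa))$. Then $\rho=1$ near $\gamma$,
$\rho=0$ for $r\geq\kappa$, and $|d\rho\wedge\alpha|=O(\kappa)$. Define
$$
   \om_t:=\om+t\,d(\rho\alpha),\qquad
   \lambda_t:=\lambda+tc\,\rho\alpha,\qquad t\in[0,1].
$$
We have $d\lambda_t=c\,\om_t$ on $V$, and nothing changes outside
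$\{r\leq\kappa\}$. On $\{r\leq\kappa\}$,
$$
   \lambda_t=d\phi+O(\kappa),\qquad
   \om_t=(1-t\rho)\om+t\rho\,\om_\tw+O(\kappa),
$$
so $\lambda_t\wedge\om_t=(1+O(\kappa))\vol$. For small $\kappa$ this is
therefore a stable homotopy, and $\om_1=\om_\tw$ on some tube
$\{u<u_0\}$.

\medskip
{\bf Step 3: Making $f$ vary across the tori. }
Let $h\not\equiv0$ be a smooth function with compact support in
$(0,u_0)$. The form
$$
   \nu:=h'(u)\,d\theta+\bigl(uh'(u)-h(u)\bigr)d\phi
$$
satisfies $d\nu=h''(u)\,\om_1$. After scaling $h$ down,
$(\om_1,\lambda_1+t\nu)$, $t\in[0,1]$, is a stable homotopy. Call its end
point $(\bar\om,\bar\lambda)$. Choose a compact interval
$I\subset(0,u_0)$ of positive length on which $h'''\neq0$. On
$\{u\in I\}\cong I\times T^2$ we then have
$$
   \bar\om=du\wedge(d\theta+u\,d\phi),\qquad
   \bar f=c+h''(u),\qquad \p_u\bar f\neq0 .
$$

{\bf Step 4: Persistence. }
Now let $(\om,\lambda)$ denote any SHS which is $C^2$-close to
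$(\bar\om,\bar\lambda)$, so that $f$ is $C^1$-close to $\bar f$. We work
in $I\times T^2$, where $\p_uf\neq0$. Let $s$ range over a fixed interval
$[s_0,s_1]$, with $s_0<s_1$, in the interior of $I$. By the implicit
function theorem, the levels $\Sigma_s:=\{f=c+h''(s)\}$ form a smooth
family of graphs over $T^2$, uniformly $C^1$-close to the tori
$\{u=s\}$.

Contracting~\eqref{eq:integral} with $\p_u$ gives
$$
   \om=df\wedge\beta,\qquad \beta:=(i_{\p_u}\om)/\p_uf .
$$
Since $\om$ is closed and nowhere zero, so is $\beta|_{\Sigma_s}$, and
its kernel is $\ker\om$. Let $q(s)$ be the ratio of its periods over the
$\phi$-circle and the $\theta$-circle. For $(\bar\om,\bar\lambda)$ this
ratio is $sT/2\pi$. Hence $q$ is continuous and uniformly close to
$sT/2\pi$, so it takes a rational value at some $s$.

For this $s$, a nonzero multiple of $\beta|_{\Sigma_s}$ has integer
periods, so it is the differential of a submersion $\Sigma_s\to\R/\Z$.
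The components of the fibres are closed Reeb orbits. Their return maps
preserve $f$, so the linearized return maps fix the nonzero covector
$df$ and have $1$ as an eigenvalue.
\end{proof}

\end{document}
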